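\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\J}{\mathcal J}
\newcommand{\Res}{\mathcal R}
\newcommand{\Ls}{\mathcal L^*}
\newcommand{\cO}{\mathcal O}
\newcommand{\jP}{\langle P\rangle}
\newcommand{\jp}{\langle p\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The threshold for complete subrecoil cooling]{Concentration, escape, and the threshold for complete cooling in velocity selective coherent population trapping}
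\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{subrecoil laser cooling; quantum master equation; dark state; long time behavior; concentration}

\begin{abstract}
We determine when one-dimensional dark state laser cooling captures all the atoms, for the full quantum master equation of a three-level atom. The answer depends on an explicit exponent $\alpha$. If $\alpha>1/2$, every solution concentrates on the dark state with a universal profile of width $t^{-1/2}$. Otherwise mass escapes to large momenta, and for $0<\alpha\le1/2$ the cooled fraction is of order $t^{\alpha-1/2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the large time asymptotics of the quantum master equation
\begin{equation}\label{eq:master}
\partial_t\rho_t=-i(K\rho_t-\rho_tK^*)+\J\rho_t ,
\end{equation}
which describes an atom with two ground states and one excited state, moving on a line between two counterpropagating laser beams. The photon momentum and the recoil energy are taken as units. A wave function is a pair $\psi=(g,e)$ of functions of the momentum $p\in\R$, with values in $\C^2$ and $\C$. We write $\Pi_g,\Pi_e$ for the two projections and $P$ for the multiplication by $p$. Then
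\[
K=P^2+V+V^*-z\Pi_e,\qquad z=\delta+i\Gamma/2,
\]
where $V\psi$ is the purely excited function
\[
(V\psi)(p)=a_+\cdot g(p-1)+a_-\cdot g(p+1),\qquad a_\pm=\omega\big(\cos\tfrac\theta2,\pm\sin\tfrac\theta2\big).
\]
The term $\J\rho$ accounts for spontaneous emission. Its kernel has only a ground state block, namely
\[
(\J\rho)(p,p')=\frac\Gamma2\,\mathrm{Id}_{\C^2}\int N(u)\,\rho_{ee}(p+u,p'+u)\,du .
\]
Our standing assumptions are the following.
\begin{itemize}[leftmargin=12mm,parsep=1mm]
\item[\bf(H$K$)] The coupling $\omega$ and the line width $\Gamma$ are positive, and the detuning $\delta$ is real.
\item[\bf(H$\theta$)] The angle between the two polarizations satisfies $0<\theta\le\pi/2$.
\item[\bf(H$N$)] The recoil follows the dipole law $N(u)=\frac38(1+u^2)\1_{|u|\le1}$, of variance $2/5$.
\end{itemize}
Up to a change of basis in $\C^2$ and a translation in space, this covers every pair of beams with equal intensities and different polarizations.

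\medskip

Equation~\eqref{eq:master} is the standard model of \emph{velocity selective coherent population trapping}, with which Aspect, Arimondo, Kaiser, Vansteenkiste and Cohen-Tannoudji first cooled atoms below the recoil energy~\cite{A88,A89}. Their configuration is $\theta=\pi/2$. The operator $K$ acts separately on each of the momentum families
\[
\mathcal H_q=\ell^2(q+1+2\Z;\C^2)\oplus\ell^2(q+2\Z),\qquad q\in(-1,1].
\]
The values of the kernel of $\rho_t$ inside the families obey a closed equation, and we keep only these values. Thus we call \emph{field} a measurable family of nonnegative operators $\zeta(q)$ on $\mathcal H_q$, and \emph{state} a field with $\Tr\zeta:=\int\tr\zeta(q)\,dq=1$. For every initial state $\rho_0$, Equation~\eqref{eq:master} has a unique mild solution
\begin{equation}\label{eq:Duhamel}
\rho_t=U_t\rho_0U_t^*+\int_0^tU_{t-s}(\J\rho_s)U_{t-s}^*\,ds,\qquad U_t=\e^{-itK},
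\end{equation}
and $\rho_t$ is a state. The trace of the diagonal entries of a field is its \emph{momentum distribution}. That of $\rho_t$ is denoted by $\mu_t$.

\medskip

Let $d_q\in\mathcal H_q$ be the unit vector whose only nonzero components are $g(q\pm1)=a_\pm^\perp/(\sqrt2\,\omega)$, where $(x_1,x_2)^\perp=(-x_2,x_1)$. It satisfies $Vd_q=0$. For $q=0$ it is also an eigenvector of $P^2$, so that an atom in the \emph{dark state} $d_0$ never emits a photon. For small $q$ the lifetime of $d_q$ is of order $q^{-2}$. Atoms should therefore accumulate near $q=0$, and this is measured by the population
\[
n_t(q)=\langle d_q,\rho_t(q)d_q\rangle .
\]
On the other hand, the recoil sends atoms to large momenta, where the Doppler shift also makes them emit slowly. The question is which effect wins: are all the atoms eventually cooled, and if not, how many? We show that the answer is governed by the number
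\begin{equation}\label{eq:alpha}
\alpha=\frac14+\frac5{28}\,(1-\delta)\cos^2\theta ,
\end{equation}
which depends neither on $\omega$ nor on $\Gamma$.

\medskip

We use the following notation. We set $\jp=(1+p^2)^{1/2}$ and $I_R=[-R,R]$. For a family $F(q)$ of Hermitian forms we write $\langle\zeta,F\rangle=\int\tr(\zeta(q)F(q))\,dq$. The trace norm is $\|\cdot\|_1$. Absolutely continuous measures are identified with their densities. The letters $c,C$ stand for positive constants which may depend on $\omega,\Gamma,\delta,\theta$.

\medskip

We have one theorem on each side of the threshold $\alpha=1/2$. The first one treats the case $(1-\delta)\cos^2\theta>7/5$.

\begin{theo}\label{th:cooling}
\textbf{Complete cooling.} Assume {\bf(H$K$)-(H$\theta$)-(H$N$)} and $\alpha>1/2$. Let $\gamma>0$ be the constant of Lemma~\ref{lem:eigen}, and let $G$ be the probability density
\[
G(x)=\frac{\sqrt\gamma}{\pi^{3/2}}\int_0^1\e^{-\gamma x^2(1-s)}\frac{ds}{\sqrt s}.
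\]
Then for every initial state
\[
\int_{-1}^1\Big\|\rho_t(q)-\sqrt t\,G(\sqrt t\,q)\,|d_q\rangle\langle d_q|\Big\|_1dq\xrightarrow[t\to+\infty]{}0 .
\]
In particular $\mu_t$ converges narrowly to the measure giving mass $1/2$ to each of the momenta $\pm1$.
\end{theo}

The second one shows that this condition is necessary, and gives the size of the cooled fraction.

\begin{theo}\label{th:escape}
Assume {\bf(H$K$)-(H$\theta$)-(H$N$)} and $\alpha\le1/2$.
\begin{enumerate}[leftmargin=8mm,itemsep=2mm]
\item\label{it:tight} \textbf{Escape.} For every initial state, the family $(\mu_t)_{t\ge0}$ is not tight.
\item\label{it:partial} \textbf{Partial cooling.} Suppose that $\alpha>0$ and that $q\mapsto\tr\rho_0(q)$ is bounded. For all $A>0$ and $R\ge2$ there are $c,C>0$ such that, for $t$ large enough,
\[
c\,t^\alpha\le n_t(q)\le C\,t^\alpha\quad\text{for a.e. }|q|\le A/\sqrt t,
\qquad\text{and}\qquad
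\frac1t\int_0^t\mu_s(I_R)\,ds\le C\,t^{\alpha-1/2}.
\]
In particular the cooled fraction $\int_{|q|\le A/\sqrt t}n_t(q)\,dq$ is of exact order $t^{\alpha-1/2}$.
\item\label{it:none} \textbf{No accumulation.} If $\alpha\le0$ and $q\mapsto\tr\rho_0(q)$ is bounded, the two upper bounds of~\eqref{it:partial} hold with $\alpha$ replaced by any positive number.
\end{enumerate}
\end{theo}

\medskip

The width $t^{-1/2}$ was conjectured in~\cite{A88,A89}. The current understanding of the problem is the L\'evy flight theory of Bardou, Bouchaud, Aspect, Cohen-Tannoudji and Emile~\cite{BBE,BBAC}; see~\cite{Bardou} for an account. It replaces Equation~\eqref{eq:master} by a classical random walk with a momentum dependent jump rate, and compares the times spent inside and outside a small trap. It predicts that all atoms are cooled, with the profile $G$, when a confining friction is put into the model. It also predicts a cooled fraction of order $t^{-1/4}$ when there is no friction and the Doppler shift is taken into account. The classical model is studied further in~\cite{BB,BRA}, and concentration for jump processes of this type is proved in~\cite[Theorem~2.1]{CG}. For orthogonal polarizations, non-rigorous asymptotic solutions of the quantum equations were obtained in~\cite{AK,SSY}. For $\theta<\pi/2$ the light does exert a friction, which was investigated in~\cite{Sh,Marte}. A related threshold on the detuning, for the existence of a steady state in Doppler cooling without a dark state, was computed in~\cite{CWD}.

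We know of no earlier proof of either prediction for Equation~\eqref{eq:master}, at any value of the parameters, and we have not found the exponent~\eqref{eq:alpha} in the literature. Theorem~\ref{th:cooling} proves the first prediction and identifies exactly when the friction is strong enough. For instance, at $\theta=\pi/4$ cooling is complete if and only if $\delta<-9/5$. The second prediction is the case $\theta=\pi/2$ of Theorem~\ref{th:escape}, for which $\alpha=1/4$ at all detunings. Cooling is never complete for $\delta\ge0$, so the polarization gradient friction available at positive detuning does not confine the atoms forever. Below the threshold we obtain orders of magnitude only, and we do not identify limiting constants.

The exponent $\alpha$ has a simple meaning. At large momenta the atom behaves like a diffusion with a drift of Lamperti type~\cite{Lam}, whose return time has a tail $t^{-\alpha}$, whereas the time spent near the dark state has a tail $t^{-1/2}$. The difficulty is that for $\theta<\pi/2$ the light couples infinitely many momenta coherently, so that the momentum is not a Markov process and there are no return times to speak of. We work instead with operator inequalities. The diffusion is obtained by the perturbed test function method~\cite{PSV}. The delicate point is to show that interferences cannot keep the atoms at bounded momenta. For this we adapt the submartingale criteria for non-ergodicity~\cite[Section~11.5]{MT}, with a killing in the manner of Neveu~\cite{Nev}. In the last step of the proof of Theorem~\ref{th:cooling}, a lower bound of total mass one forces convergence, as in~\cite[Section~4]{CG}.

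\medskip

Section~\ref{sec:nojump} collects estimates on the evolution between two emissions. Section~\ref{sec:diffusion} derives the diffusion at large momenta. In Section~\ref{sec:recycling} we compare the number of photons emitted at small momenta with the escaping mass. Both theorems are proved in Section~\ref{sec:full}.

\section{The non-conservative evolution between two emissions}\label{sec:nojump}

For a field $\zeta$ and $\lambda\in[0,1]$ we set
\[
\Res_\lambda\zeta=\int_0^\infty\e^{-\lambda t}U_t\zeta U_t^*\,dt .
\]
When $\lambda=0$, its pairing with a nonnegative form may be infinite. Since $\frac d{dt}\|U_t\psi\|^2=-\Gamma\|\Pi_eU_t\psi\|^2$, and since $N\le3/4$ is supported by one period in $q$, we have
\begin{equation}\label{eq:flux}
\Gamma\tr\big(\Pi_e\Res_\lambda\zeta(q)\big)\le\tr\zeta(q),\qquad
\tr(\J\zeta)(q)\le\tfrac34\Tr\J\zeta=\tfrac34\Gamma\langle\zeta,\Pi_e\rangle .
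\end{equation}
The operator $K-P^2$ is bounded for each of the norms $\|\jP^k\cdot\|$, $k\in\R$. Hence $(U_t)_{t\in\R}$ is a group for these norms, with bounds uniform in $q$.

We call \emph{weight} a positive even function $w$ such that $w(p)\le C_0w(p')$ whenever $|p-p'|\le1$. For $0<\epsilon\le1/2$, let $D_\epsilon$ be equal to $|d_q\rangle\langle d_q|$ if $|q|\le\epsilon$ and to $0$ otherwise. The first lemma says that an atom which is not dark cannot stay anywhere without emitting.

\begin{lem}\label{lem:local}
For every field $\zeta$, every weight $w$ and all $\lambda\in[0,1]$,
\begin{align}
\langle\Res_\lambda\zeta,w(P)\1_{|P|\ge2}\rangle&\le C\langle\Res_\lambda\zeta,\jP^2w(P)\Pi_e\rangle+C\langle\zeta,w(P)\rangle,\label{eq:loc1}\\
\langle\Res_\lambda\zeta,\1_{|P|<2}-D_\epsilon\rangle&\le C_\epsilon\langle\Res_\lambda\zeta,\1_{|P|\le5}\Pi_e\rangle+C_\epsilon\Tr\zeta .\label{eq:loc2}
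\end{align}
\end{lem}

\begin{proof}
It is enough to treat $\lambda>0$ and a single vector $\psi_0=(g_0,e_0)\in\mathcal H_q$. For $E=\xi+i\lambda/2$ let $(\hat g,\hat e)=\int_0^\infty\e^{iEt}U_t\psi_0\,dt$. By Plancherel's theorem, time integrals with the factor $\e^{-\lambda t}$ become integrals in $\xi$. We have
\begin{align}
(p^2-E)\,\hat g(p)&=-ig_0(p)-a_+\hat e(p+1)-a_-\hat e(p-1),\label{eq:g}\\
a_+\cdot\hat g(p-1)+a_-\cdot\hat g(p+1)&=-ie_0(p)-(p^2-z-E)\,\hat e(p).\label{eq:e}
\end{align}
Let $||p|-1|\ge\epsilon$. On the set $|\xi-p^2|\ge\epsilon$, Equation~\eqref{eq:g} bounds the $L^2$ norm of $\hat g(p)$. On the complementary interval $|(p\pm2)^2-\xi|\ge3\epsilon$, so~\eqref{eq:g} bounds $\hat g(p\pm2)$. Then~\eqref{eq:e} at $p\pm1$ bounds $a_\pm\cdot\hat g(p)$, and $a_+,a_-$ are independent. Altogether
\[
\int|\hat g(p)|^2d\xi\le C_\epsilon\sum_{|j|\le3}\Big(\jp^2\int|\hat e(p+j)|^2d\xi+|\psi_0(p+j)|^2\Big).
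\]
This gives~\eqref{eq:loc1}, and the part of~\eqref{eq:loc2} with $|q|>\epsilon$.

Now let $|q|\le\epsilon$. For $\xi\notin[-1,3]$, Equation~\eqref{eq:g} bounds $\hat g(q\pm1)$. For $\xi\in[-1,3]$ it bounds $\hat g(q\pm3)$, and then~\eqref{eq:e} at $q$ and $q\pm2$ bounds the three forms
\[
a_+\cdot\hat g(q+1),\qquad a_+\cdot\hat g(q-1)+a_-\cdot\hat g(q+1),\qquad a_-\cdot\hat g(q-1).
\]
Their common kernel in $\C^4$ is spanned by $d_q$, and~\eqref{eq:loc2} follows.
\end{proof}

We say that a field is \emph{unpolarized} if it has only a ground state block, of the form $\mathrm{Id}_{\C^2}\otimes\zeta'$. Every field $\J\zeta$ is unpolarized. For $y\ge1$ we set $Q_y=\Pi_e(K-iy)^{-1}\Pi_g$.

\begin{lem}\label{lem:Q}
The operator $\jP^4Q_1$ is bounded, and $y^2Q_y$ is uniformly bounded and tends strongly to $V$ as $y\to\infty$. For every field $\zeta$ with only a ground state block and all $\lambda\in[0,1]$,
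\begin{equation}\label{eq:Kraus}
\Pi_e(\Res_\lambda\zeta)\Pi_e\ge y\,Q_y\zeta Q_y^* .
\end{equation}
Suppose that $\zeta$ is unpolarized, and let $\nu$ and $\eta$ be the momentum distributions of $\zeta$ and $\Gamma\Pi_e(\Res_\lambda\zeta)\Pi_e$. Then
\begin{gather}
\Tr(Q_1\zeta Q_1^*)\ge c\,\langle\zeta,\jP^{-8}\rangle,\label{eq:obs}\\
\nu(p-1)+\nu(p+1)\le Cy^3\eta(p)+Cy^{-1}\big(\eta(p-2)+\eta(p+2)\big)\quad\text{if }y\ge(|p|+1)^2.\label{eq:Harnack}
\end{gather}
\end{lem}

\begin{proof}
Inequality~\eqref{eq:Kraus} is the Cauchy--Schwarz inequality applied to $(K-iy)^{-1}=i\int_0^\infty\e^{-yt}U_t\,dt$, since $2y-\lambda\ge y$. The assertion on $y^2Q_y$ follows from
\[
Q_y=-(P^2-z-iy)^{-1}V(K-iy)^{-1}\Pi_g .
\]
If $e=Q_yg_0$, eliminating the ground state component of $(K-iy)^{-1}g_0$ gives
\begin{equation}\label{eq:Schur}
V(P^2-iy)^{-1}g_0=-(P^2-z-iy)\,e+V(P^2-iy)^{-1}V^*e .
\end{equation}
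This shows that $\jP^4Q_1$ is bounded.

An unpolarized field is a sum of terms $\sum_{j=1,2}|\varphi\chi_j\rangle\langle\varphi\chi_j|$, where $\varphi$ is scalar and $(\chi_1,\chi_2)$ is the canonical basis of $\C^2$. For every scalar $\varphi$,
\[
\sum_{j}|V(\varphi\chi_j)(p)|^2=|\varphi(p-1)a_++\varphi(p+1)a_-|^2\ge c\big(|\varphi(p-1)|^2+|\varphi(p+1)|^2\big).
\]
We use this, with $(P^2-iy)^{-1}\varphi$ in place of $\varphi$, to bound the left side of~\eqref{eq:Schur} from below. For $y=1$, multiplying~\eqref{eq:Schur} by $\jP^{-2}$ gives~\eqref{eq:obs}. For $y\ge(|p|+1)^2$, the right side of~\eqref{eq:Schur} at $p$ is at most $Cy|e(p)|+Cy^{-1}(|e(p-2)|+|e(p+2)|)$. Together with~\eqref{eq:Kraus} this gives~\eqref{eq:Harnack}.
\end{proof}

We finish with the slowly decaying mode. When $q$ varies near $0$ we identify the spaces $\mathcal H_q$ by translation, so that $d_q=d_0$ and the restriction of $K$ is $K_q=K_0+2qP+q^2$.

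\begin{lem}\label{lem:eigen}
For $|q|$ small there is a unit vector $\phi_q$ such that $K_q^*\phi_q=E_q\phi_q$ and
\[
\|\jP^k(\phi_q-d_q)\|\le C_k|q|\quad\text{for all }k\ge0,\qquad
\gamma(q):=2\Im E_q=\gamma q^2+O(|q|^3),
\]
where $\gamma>0$.
\end{lem}

\begin{proof}
The operators $K_q^*$ form an analytic family with a fixed domain and compact resolvents. If $K_0^*\psi=\psi$, taking imaginary parts gives $\Pi_e\psi=0$. Then $(P^2-1)\psi=0$ and $V\psi=0$, so $\psi\in\C d_0$. Since also $K_0d_0=d_0$, the eigenvalue $1$ is algebraically simple. A simple isolated eigenvalue of such a family, and its eigenvector, depend analytically on $q$~\cite[Chapter~VII]{Kato}. This defines $E_q$ and $\phi_q=d_0+q\phi'+O(q^2)$.

We have $\gamma(q)=\Gamma\|\Pi_e\phi_q\|^2$, so that $\gamma=\Gamma\|\Pi_e\phi'\|^2$. As $\langle d_0,Pd_0\rangle=0$, differentiation gives $(K_0^*-1)\phi'=-2Pd_0$. If $\Pi_e\phi'$ were zero, the left side would vanish at $p=\pm1$, while the right side does not. Hence $\gamma>0$. Finally $(K_q^*-E_q)(\phi_q-d_q)$ is $O(|q|)$ and is supported in $I_2$. The weighted bounds follow by induction, each step gaining a factor $\jP^2$.
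\end{proof}

\section{A related diffusion at large momenta}\label{sec:diffusion}

The dual generator of Equation~\eqref{eq:master} is
\[
\Ls F=i[P^2,F]+i[W,F]+\mathcal DF,\qquad W=V+V^*,\quad \mathcal DF=-i\bar z\,\Pi_eF+iz\,F\Pi_e+\J^*F .
\]
Here $\J^*F$ has only an excited block, equal to $\frac\Gamma2\int N(u)\tr_{\C^2}F_{gg}(p-u,p'-u)\,du$. We compare $\Ls$ with the operator
\[
\mathcal Gf=\frac\kappa{p^2}\Big(f''+\frac{1-4\alpha}{p}f'\Big),\qquad\kappa=\frac{7\Gamma\omega^2}{40}.
\]

We call $p-p'\in\Z$ the \emph{order} of the entry $F(p,p')$. Given a weight $w$, let $\cO_k$ be the class of Hermitian matrices whose entries are $O(w(p)|p|^{-k})$ and vanish unless $|p-p'|\le j_0$ and $|p|\ge R_0-j_0$. The number $j_0$ may increase at each of the finitely many steps below, and $R_0$ is a numerical constant larger than $3j_0+3$. Elements of $\cO_k$ are bounded, as forms, by $Cw(P)|P|^{-k}\1_{|P|\ge2}$.

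\begin{prop}\label{prop:corrector}
Let $f$ be an even real $C^3$ function which vanishes on $I_{R_0}$ and satisfies $|f^{(j)}(p)|\le C_0w(p)|p|^{1-j}$ for $j=1,2,3$. Then there is $F\in f(P)+\cO_0$ such that $\Ls F\in(\mathcal Gf)(P)+\cO_4$. The implied constants depend on $f$ and $w$ only through $C_0$.
\end{prop}

\begin{proof}
We write $Y\equiv Y'$ if $Y-Y'\in\Ls\cO_0+\cO_4$, and we call $Y$ negligible if $Y\equiv0$. Let $v=2p$, $\delta'=\delta-1$, $c_\theta=\cos\theta$, $s_\theta=\sin\theta$, and let $\tau_1,\tau_2,\tau_3$ be the Pauli matrices. We set
\[
A_\pm=a_\pm a_\pm^{\mathsf T}=\frac{\omega^2}2(\mathrm{Id}+c_\theta\tau_3\pm s_\theta\tau_1),\qquad b_\pm(p)=\frac1{z-1\mp2p},
\]
and we note that
\begin{equation}\label{eq:b}
\Re b_\pm=\mp\frac1v-\frac{\delta'}{v^2}+O(|v|^{-3}),\qquad
\Im b_\pm=-\frac\Gamma{2v^2}\Big(1\pm\frac{2\delta'}v\Big)+O(v^{-4}).
\end{equation}

\smallskip
\noindent\emph{Step 1: an exact computation.}
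Let $B(p)$ be a Hermitian $2\times2$ matrix and $\varphi(p)$ a real number, and put $X_\pm(p)=B(p)-\varphi(p\pm1)$. Let $\mathcal A(B,\varphi)$ be the Hermitian matrix with ground diagonal $B$, excited diagonal $\varphi$, and entries $\bar b_\pm a_\pm^{\mathsf T}X_\pm$ in the excited row $p\pm1$ and the ground column $p$. Since $(p\pm1)^2-p^2-\bar z=-1/\bar b_\pm$, the entries of odd order of $\Ls\mathcal A(B,\varphi)$ vanish. Three terms remain. The first is the ground diagonal
\[
\mathcal M=\sum_\pm\Big(i\Re b_\pm\,[A_\pm,X_\pm]+\Im b_\pm\,(A_\pm X_\pm+X_\pm A_\pm)\Big).
\]
The second is the excited diagonal
\[
\Gamma\big(N*\tfrac12\tr B-\varphi\big)(p)-2\sum_\pm\big(\Im b_\pm\,a_\pm^{\mathsf T}X_\pm a_\pm\big)(p\mp1).
\]
The third is a matrix $Z$ with entries of order $\pm2$, coming from $i[W,\cdot]$. If $X_\pm\in\cO_k$ then $Z\in\cO_{k+1}$. If moreover $X_\pm$ is real, then by~\eqref{eq:b} the real part of $Z$ is in $\cO_{k+2}$.

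\smallskip
\noindent\emph{Step 2: negligible terms.}
If $Y\in\cO_k$ has no entry of order $0$, dividing its entries by $i(p^2-p'^2)$ gives $Y'\in\cO_{k+1}$ with
\begin{equation}\label{eq:rule}
Y=i[P^2,Y']\equiv-i[W,Y']-\mathcal DY' .
\end{equation}
The map $\mathcal D$ preserves orders and $[W,\cdot]$ changes them by $\pm1$. We claim that the following matrices are negligible.
\begin{enumerate}[label=(\alph*),leftmargin=8mm]
\item Those of $\cO_3$ with no entry of order $0$, and those of $\cO_2$ with no entry of order $0,\pm1$.
\item Excited diagonals in $\cO_2$.
\item Traceless ground diagonals in $\cO_3$.
\item Purely imaginary matrices of $\cO_1$ whose entries have order $\pm2$.
\end{enumerate}
Item (a) follows from~\eqref{eq:rule}. For (b), Step~1 and (a) give $\Ls\mathcal A(0,-Y/\Gamma)\equiv Y$.

For (c), take $\varphi=0$ and $B=x_1\tau_1+x_2\tau_2+x_3\tau_3$ with $x_1\in\cO_1$ and $x_2,x_3\in\cO_2$. By (a) and (b) we have $\Ls\mathcal A(B,0)\equiv\mathcal M$. Modulo scalars,
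\begin{equation}\label{eq:shift}
\sum_\pm\Re b_\pm A_\pm=-\omega^2\Big(\frac{s_\theta}v\tau_1+\frac{\delta'c_\theta}{v^2}\tau_3\Big)+O(|v|^{-3}),
\end{equation}
and therefore
\[
\mathcal M\in\omega^2\Big(-\frac{\Gamma x_1}{v^2}\tau_1+\Big(\frac{2\delta'c_\theta x_1}{v^2}-\frac{2s_\theta x_3}v\Big)\tau_2+\frac{2s_\theta x_2}v\tau_3\Big)+\cO_4 .
\]
Since $s_\theta\ne0$, every traceless ground diagonal of $\cO_3$ is obtained in this way, up to $\cO_4$.

For (d), apply~\eqref{eq:rule}. The term $\mathcal DY'$ is negligible by (a). As $Y'$ and $W$ are real, the other term is a purely imaginary element of $\cO_2$ with entries of odd order. Applying~\eqref{eq:rule} to it gives an element of $\cO_3$ whose entries of order $0$ are purely imaginary and Hermitian, hence traceless. It is negligible by (a) and (c).

\smallskip
\noindent\emph{Step 3: the corrector.}
We choose
\[
B=f+s_\theta f'\tau_1+\frac{\delta'c_\theta}vf'\tau_3,\qquad\varphi=N*f .
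\]
Then $\mathcal A(B,\varphi)\in f(P)+\cO_0$, the matrices $X_\pm$ are real, and by Taylor's formula
\[
X_\pm\in s_\theta f'\tau_1\mp f'+\frac{\delta'c_\theta}vf'\tau_3-\frac7{10}f''+\cO_2 .
\]
By (a), (b) and (d) we get $\Ls\mathcal A(B,\varphi)\equiv\mathcal M$. The traceless part of $B$ commutes with the main term of~\eqref{eq:shift}, so the commutators contribute to $\mathcal M$ a traceless element of $\cO_3$. The anticommutators of $A_\pm$ with $s_\theta f'\tau_1\mp f'$ have sum zero. Hence $\mathcal M\in\cO_3$, and by (c) only its trace matters. We compute
\[
\tr(A_\pm X_\pm)\in\omega^2\Big(\mp c_\theta^2f'+\frac{\delta'c_\theta^2}vf'-\frac7{10}f''\Big)+\cO_2 ,
\]
and then, by~\eqref{eq:b},
\[
\frac12\tr\mathcal M=\sum_\pm\Im b_\pm\tr(A_\pm X_\pm)\in\frac{\Gamma\omega^2}{2v^2}\Big(\frac75f''+\frac{2\delta'c_\theta^2}vf'\Big)+\cO_4 .
\]
The main term is $\mathcal Gf$, because $1-4\alpha=\frac57\delta'c_\theta^2$. The excited diagonal $\Pi_e(\mathcal Gf)(P)$ is negligible by (b). Thus $\Ls\mathcal A(B,\varphi)\equiv(\mathcal Gf)(P)$, which proves the proposition.
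\end{proof}

The test functions will always be built as follows. We start from a smooth positive function $w$ on $[R_0,\infty)$ with $|w'|\le C_0w/p$ and $|w''|\le C_0w/p^2$, and we extend it to a weight which is constant on $I_{R_0}$. We fix a smooth nondecreasing cutoff $\chi$, equal to $0$ on $[0,R_0]$ and to $1$ on $[2R_0,\infty)$, and we set $f(p)=\int_0^{|p|}\chi w$. Then
\begin{equation}\label{eq:iota}
\mathcal Gf=\kappa\,\frac{\iota\,w}{|p|^3}\quad\text{for }|p|\ge2R_0,\qquad\text{where }\ \iota=1-4\alpha+\frac{pw'}w ,
\end{equation}
and $f\ge c|p|w$ for $|p|\ge4R_0$.

\section{The recycling of the atoms}\label{sec:recycling}

We fix a solution of Equation~\eqref{eq:master}. For $0<\lambda\le1$ we introduce
\[
\hat\rho=\int_0^\infty\e^{-\lambda t}\rho_t\,dt,\qquad\sigma=\J\hat\rho,\qquad\text{so that}\quad\hat\rho=\Res_\lambda(\rho_0+\sigma)
\]
by~\eqref{eq:Duhamel}. Let $m$, $\eta$ and $\nu$ be the momentum distributions of $\hat\rho$, $\Gamma\Pi_e\hat\rho\,\Pi_e$ and $\sigma$. Then $m(\R)=1/\lambda$, $\eta\le\Gamma m$ and $\nu=N*\eta$. The central quantity is
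\[
\ell=\ell(\lambda)=1+\eta(I_1),
\]
which counts the photons emitted at small momenta up to time $1/\lambda$. Constants do not depend on $\lambda$, and $o(1)$ refers to $\lambda\to0$.

When $f$ and $w$ are bounded, the matrix $F$ of Proposition~\ref{prop:corrector} and its commutator with $P^2$ are bounded. Hence $\langle\hat\rho,\lambda F-\Ls F\rangle=\langle\rho_0,F\rangle$, and~\eqref{eq:iota} gives
\begin{equation}\label{eq:basic}
\Big|\lambda\int f\,dm-\kappa\int_{|p|\ge R_0}\frac{\iota\,w}{|p|^3}\,dm-\int f\,d\mu_0\Big|\le C\int w\,d\mu_0+C\int_{|p|\ge2}(\lambda+p^{-4})\,w\,dm .
\end{equation}

\subsection{Local bounds}

We fix $k=5+4|\alpha|$.

\begin{lem}\label{lem:ell}
For all $q$ and all $0<\epsilon\le1/2$,
\[
\int\jp^{-k}d\eta+\int_{|p|\ge2}|p|^{-k}dm+\tr\big(\jP^{-k}\sigma(q)\big)\le C\ell,\qquad\langle\hat\rho,\1_{|P|<2}-D_\epsilon\rangle\le C_\epsilon\ell .
\]
\end{lem}

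\begin{proof}
Take $w=p^{3-k}$ in~\eqref{eq:basic}. Then $f$ is bounded and $\iota\le-1$, so
\[
\int_{|p|\ge2}|p|^{-k}dm\le C+C\int_{|p|\ge2}|p|^{-k-1}dm .
\]
Outside a large interval $I_R$ the last integral is absorbed by the left side. Inside it, we use~\eqref{eq:loc1} with the weight $\jp^{-k-3}$, and $\nu=N*\eta$. We get
\begin{equation}\label{eq:mk}
\int_{|p|\ge2}|p|^{-k}dm\le C+C\int\jp^{-k-1}d\eta .
\end{equation}
Let $S=\int\jp^{-k}d\eta$. Since $\eta\le\Gamma m$, Inequality~\eqref{eq:mk} yields $S\le C+C\int\jp^{-k-1}d\eta$. Hence $S\le C+C\eta(I_R)$ for some integer $R$.

Next we integrate~\eqref{eq:Harnack}, applied to $\zeta=\sigma$, over $I_j$ with $j\ge1$. Choosing $y$ large, we find for every $\epsilon'>0$ that
\[
\eta(I_{j+1})\le2\nu(I_{j+1})\le C_{j,\epsilon'}\,\eta(I_j)+\epsilon'S .
\]
By induction, $\eta(I_R)\le C_{\epsilon'}\eta(I_1)+\epsilon'S$ for every $\epsilon'>0$. Therefore $S\le C\ell$. The other bounds follow from~\eqref{eq:mk}, from $\nu=N*\eta$ with $N$ bounded, and from~\eqref{eq:loc2}.
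\end{proof}

\subsection{The escaping mass}

The next two results compare the mass at large momenta with $\lambda^\alpha\ell$. In their proofs we write $x=\lambda p^4$.

\begin{lem}\label{lem:upper}
If $0<\beta<1$ and $\beta\le\alpha$, then $\lambda\,m(|p|\ge2)\le C\lambda^\beta\ell+o(1)$.
\end{lem}

\begin{proof}
We apply~\eqref{eq:basic} with $w=p^{4\beta-1}(1+p^{-1/2})(1+x^{1-\beta})^{-1/(1-\beta)}$, for which $C_0$ does not depend on $\lambda$. Here
\[
-\iota\ge\frac14|p|^{-1/2}+\frac{4x^{1-\beta}}{1+x^{1-\beta}} .
\]
The first term absorbs the error $Cp^{-4}w$ outside a fixed interval $I_R$. Inside it, this error has integral at most $C\ell$ by Lemma~\ref{lem:ell}. Where $x\le1$, the second term multiplied by $w|p|^{-3}$ is at least $c\lambda^{1-\beta}$. Where $x\ge1$ we have $\lambda f\ge c\lambda^{1-\beta}$, for small $\lambda$. Consequently
\[
c\lambda^{1-\beta}m(|p|>R)\le C\ell+C\sup w+\int f\,d\mu_0 .
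\]
We have $\sup w=o(\lambda^{-\beta})$ and $f\le C\min(|p|^{4\beta},\lambda^{-\beta})$. By dominated convergence the last two terms are $o(\lambda^{-\beta})$. Finally $m(2\le|p|\le R)\le C\ell$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $0<\beta\le1/2$ with $\beta\ge\alpha$, and set $\mathcal E=\lambda\int\min(1,\lambda p^4)^\beta dm\le1$. Then
\[
\ell\le C(1+\lambda^{-\beta}\mathcal E).
\]
\end{prop}

\begin{proof}
Assume that $\ell/(1+\lambda^{-\beta}\mathcal E)\to\infty$ along some sequence. As $\ell\le1+\Gamma/\lambda$, we have $\lambda\to0$ along it. Let $T=\J\Res_0$ be the map describing the passage from one emission to the next. By~\eqref{eq:flux}, $\Tr T\zeta\le\Tr\zeta$.

\smallskip
\noindent\emph{Step 1: there is a nonzero unpolarized field $\sigma_\infty$ with $T\sigma_\infty\le\sigma_\infty$ and $\langle\sigma_\infty,\jP^{10}\rangle<\infty$.}
For $L\ge1$ we apply~\eqref{eq:basic} with
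\[
w=\frac{p^{4\beta-1}}{(p^{-1/2}+L^{-1/2})^{28}(1+x)},\qquad\iota\ge\frac{14}{1+(|p|/L)^{1/2}}-\frac{4x}{1+x}.
\]
The constant $C_0$ depends neither on $L$ nor on $\lambda$. The first term in the bound on $\iota$ is at least $7|p|^{-1/2}$, so half of it absorbs the error $Cp^{-4}w$ outside a fixed interval $I_R$. It is at least $7$ on $I_L$. The functions $f$ and $|p|w$ are bounded on $\{|p|\ge2\}$ by $C_L\lambda^{-\beta}\min(1,x)^\beta$. Therefore the terms $\lambda f$, $\lambda w$ and $xw|p|^{-3}$ have integrals at most $C_L\lambda^{-\beta}\mathcal E$. Finally $Cw-f$ is bounded above, uniformly in $L$ and $\lambda$, which takes care of the terms involving $\mu_0$. Using $\eta\le\Gamma m$ and Lemma~\ref{lem:ell}, we obtain for $\lambda L^4\le1$
\begin{equation}\label{eq:moment}
\int_{I_L}\jp^{10}d\eta\le C\ell+C_L\lambda^{-\beta}\mathcal E,
\end{equation}
with $C$ independent of $L$.

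By Lemma~\ref{lem:ell} the entries of $\sigma/\ell$ are locally bounded, uniformly in $\lambda$. Along a subsequence they converge weakly-$*$ to those of an unpolarized field $\sigma_\infty$. It is nonzero since $\nu(I_2)\ge\ell-1$, and it has a moment of order $10$ by~\eqref{eq:moment}.

Let $B\ge0$ be a bounded family of operators supported in a bounded range of momenta. For $\tau>0$ put $B'=\int_0^\tau U_t^*(\J^*B)U_t\,dt$. Since $\sigma\ge\J\Res_\lambda\sigma$, we have $\langle\sigma,B\rangle\ge\e^{-\lambda\tau}\langle\sigma,B'\rangle$. The operator $\jP^kB'\jP^k$ is bounded and $\langle\sigma,\jP^{-k}\rangle\le C\ell$. Hence truncating $B'$ to $I_R$ changes $\langle\sigma,B'\rangle/\ell$ by $O(R^{-k/2})$, and we may pass to the limit. Letting then $\tau\to\infty$ gives $T\sigma_\infty\le\sigma_\infty$.

\smallskip
\noindent\emph{Step 2: let $\mathcal C$ be the cone of unpolarized fields dominated by a multiple of $\sigma_\infty$. There is $C_1$ such that}
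\begin{equation}\label{eq:cone}
\langle\zeta,\jP^8\rangle\le C_1\Tr\zeta\qquad\text{for all }\zeta\in\mathcal C .
\end{equation}
The cone $\mathcal C$ is stable under $T$. Let $F$ be given by Proposition~\ref{prop:corrector} for $w=p^7$. Since $\iota\ge6$, there is $R$ such that
\[
F\ge c\jP^8-C,\qquad\pm F\le C|P|^8\1_{|P|\ge2},\qquad\Ls F\ge c\jP^4\1_{|P|\ge2}-C\1_{2\le|P|\le R}.
\]
Let $\zeta\in\mathcal C$. As $T\zeta\in\mathcal C$, the excited block of $\Res_0\zeta$ has a moment of order $10$. By~\eqref{eq:loc1}, $\langle\Res_0\zeta,|P|^8\1_{|P|\ge2}\rangle$ is finite. The function $t\mapsto\langle U_t\zeta U_t^*,F\rangle$ is thus integrable, and so is its derivative $\langle U_t\zeta U_t^*,\Ls F-\J^*F\rangle$. Integrating over $(0,\infty)$, we get
\[
\langle T\zeta,F\rangle-\langle\zeta,F\rangle=\langle\Res_0\zeta,\Ls F\rangle\ge c\langle\zeta,\jP^4\rangle-C\Tr\zeta .
\]
For the positive part of $\Ls F$ we kept only the times $t\le1$, and used that $U_{-t}$ is bounded for the norm $\|\jP^2\cdot\|$. For the negative part we used~\eqref{eq:loc1} with the weight $\jp^{-2}$, and~\eqref{eq:flux}.

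Now define $T'\zeta=T\zeta-\J(Q_1\zeta Q_1^*)$. By Lemma~\ref{lem:Q} we have $0\le T'\zeta\le T\zeta$ and
\[
\langle T'\zeta,F\rangle\ge\langle T\zeta,F\rangle-C\Tr\zeta,\qquad\Tr T'\zeta\le\Tr\zeta-c\langle\zeta,\jP^{-8}\rangle .
\]
Fix $\Lambda$ so large that $c\jp^4-C+c\Lambda\jp^{-8}\ge0$ for all $p$. Then
\[
\langle T'\zeta,F-\Lambda\rangle\ge\langle\zeta,F-\Lambda\rangle\qquad\text{for all }\zeta\in\mathcal C .
\]
The inequality on the traces shows that $\sum_n\langle(T')^n\zeta,\jP^{-8}\rangle<\infty$. All the fields $(T')^n\zeta$ are dominated by the same multiple of $\sigma_\infty$, so their moments of order $10$ are bounded. By interpolation, $\langle(T')^n\zeta,F-\Lambda\rangle\to0$. Hence $\langle\zeta,F-\Lambda\rangle\le0$, which gives~\eqref{eq:cone}.

\smallskip
\noindent\emph{Step 3: contradiction.}
Let $\Pi$ be the orthogonal projection of $\C^2$ onto $a_-^\perp$. For an unpolarized field $\zeta$ we have $\Pi\zeta\Pi\le\zeta$. By~\eqref{eq:Kraus}, the map
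\[
S_y\zeta=y^4\J(Q_y\Pi\zeta\Pi Q_y^*)
\]
therefore preserves $\mathcal C$. By Lemma~\ref{lem:Q}, for each $n$ the field $S_y^n\sigma_\infty$ converges in trace norm, as $y\to\infty$, to $S^n\sigma_\infty$, where $S\zeta=\J(V\Pi\zeta\Pi V^*)$. By Fatou's lemma, $S^n\sigma_\infty$ satisfies the inequality~\eqref{eq:cone} for all $n$. But $S$ multiplies the trace of an unpolarized field by $\frac12\Gamma\omega^2\sin^2\theta>0$, and adds to the momentum an independent variable $1-u$, where $u$ has law $N$. The mean momentum of the normalized field $S^n\sigma_\infty$ thus tends to infinity. This contradicts~\eqref{eq:cone}.
\end{proof}

\section{The full master equation}\label{sec:full}

We test the solution against the eigenvectors of Lemma~\ref{lem:eigen}. Let
\[
h_t(q)=\langle\phi_q,\rho_t(q)\phi_q\rangle,\qquad r_t(q)=\langle\phi_q,(\J\rho_t)(q)\phi_q\rangle .
\]
Formula~\eqref{eq:Duhamel} reduces exactly to the scalar equation
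\begin{equation}\label{eq:scalar}
h_t(q)=\e^{-\gamma(q)t}h_0(q)+\int_0^t\e^{-\gamma(q)(t-s)}r_s(q)\,ds .
\end{equation}
Denoting Laplace transforms in time by a hat, we get $\hat h=(h_0+\hat r)/(\lambda+\gamma(q))$.

\begin{lem}\label{lem:trap}
There is $q_0>0$ such that
\begin{equation}\label{eq:r}
c\ell-C\le\hat r(q)\le C\ell\qquad\text{for all }|q|\le q_0 .
\end{equation}
Moreover $\ell\le C\lambda^{-1/2}$, and for every $R\ge2$
\begin{gather}
m(I_R)\le2\int_{-q_0}^{q_0}\hat h\,dq+C_R\ell,\label{eq:mass1}\\
\lambda\,m(I_R)=\int_{-q_0}^{q_0}\frac{\lambda\,\hat r(q)}{\lambda+\gamma(q)}\,dq+o(1)\le C\sqrt\lambda\,\ell+o(1).\label{eq:mass2}
\end{gather}
\end{lem}

\begin{proof}
Lemmas~\ref{lem:eigen} and~\ref{lem:ell} give $\hat r(q)\le C\ell$ and $\langle\phi_q-d_q,\sigma(q)(\phi_q-d_q)\rangle\le Cq^2\ell$. The field $\sigma$ is unpolarized and the Gram matrix of $a_+^\perp,a_-^\perp$ is positive definite. Therefore
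\[
\langle d_q,\sigma(q)d_q\rangle\ge c\big(\nu(q-1)+\nu(q+1)\big)\ge c\,\eta(I_1).
\]
This proves~\eqref{eq:r} if $q_0$ is small. We also require $cq^2\le\gamma(q)\le Cq^2$ for $|q|\le q_0$. All integrals in $q$ below are over $[-q_0,q_0]$. Since $\int\hat h\le1/\lambda$, the lower bound in~\eqref{eq:r} gives $\ell\le C\lambda^{-1/2}$.

Let $b(q)$ be the trace of $\hat\rho(q)$ against $\1_{|P|<2}-D_{q_0}+|P|^{-k}\1_{|P|\ge2}$. By Lemma~\ref{lem:ell}, $\int b\le C\ell$. By Lemma~\ref{lem:eigen},
\[
\big|\hat n^{1/2}-\hat h^{1/2}\big|^2\le C_2q^2(\hat n+b),
\]
with $C_2$ independent of $q_0$. If $C_2q_0^2\le1/4$, this gives $\hat n\le4\hat h+b$. Since $\int q^2\hat h\le C\ell$, we deduce that $\int|\hat n^{1/2}-\hat h^{1/2}|^2\le C\ell$. By Lemma~\ref{lem:ell} again, $m(I_R)=\int\hat n+O(\ell)$. This proves~\eqref{eq:mass1}, and also $\lambda m(I_R)=\lambda\int\hat h+O(\sqrt{\lambda\ell})$. We obtain~\eqref{eq:mass2} because $\int\lambda h_0/(\lambda+\gamma(q))\to0$ by dominated convergence.
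\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cooling}]
Choose $\beta$ with $1/2<\beta<\min(\alpha,1)$. Since $\ell\le C\lambda^{-1/2}$, Lemma~\ref{lem:upper} gives $\lambda m(|p|\ge2)\to0$. It follows that $\lambda\eta(\R)\to0$ and, by~\eqref{eq:mass2}, that
\begin{equation}\label{eq:one}
\int_{-q_0}^{q_0}\frac{\lambda\,\hat r(q)}{\lambda+\gamma(q)}\,dq\xrightarrow[\lambda\to0]{}1 .
\end{equation}

We next show that the source $r$ hardly depends on $q$. With the families identified by translation,
\[
(\J\rho_t)(q)=\int N(u-q)\,\Sigma_t(u)\,du ,
\]
where $\Sigma_t(u)\ge0$ has trace $\Gamma\tr(\Pi_e\rho_t(u+1))$, the argument being taken modulo $2$. By~\eqref{eq:flux},
\[
\int_0^\infty\e^{-\lambda t}\tr\Sigma_t(u)\,dt\le\tr\rho_0(u+1)+\eta(\R).
\]
The function $N$ is bounded, and $\|N(\cdot-q)-N\|_{L^1}+\|\phi_q-\phi_0\|\le C|q|$. Hence, for each fixed $A$ and uniformly for $|q|\le A\sqrt\lambda$,
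\begin{equation}\label{eq:cont}
\int_0^\infty\e^{-\lambda t}|r_t(q)-r_t(0)|\,dt\le C+C|q|\,\eta(\R)=o(\lambda^{-1/2}).
\end{equation}
By~\eqref{eq:r}, the region $|q|>A\sqrt\lambda$ contributes at most $C/A$ to~\eqref{eq:one}. Letting $\lambda\to0$ and then $A\to\infty$, we find $\hat r(0)\sim\sqrt\gamma/(\pi\sqrt\lambda)$.

Thus, as $t\to\infty$, the Laplace transforms of the measures $\sqrt t\,r_{ts}(0)\,ds$ converge pointwise to that of $\sqrt\gamma\,\pi^{-3/2}s^{-1/2}ds$. By the continuity theorem~\cite[Section~XIII.1]{Feller}, such a convergence implies the vague convergence of the measures on $[0,\infty)$. Using~\eqref{eq:scalar}, and~\eqref{eq:cont} with $\lambda=1/t$, we deduce that $t^{-1/2}h_t(x/\sqrt t)$ is bounded below by a function which converges pointwise to $G(x)$. Now $\int h_t\,dq\le1$ and $\int G=1$, so this lower bound exhausts the mass:
\[
\int_{-q_0}^{q_0}\big|h_t(q)-\sqrt t\,G(\sqrt t\,q)\big|\,dq\xrightarrow[t\to+\infty]{}0 .
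\]
In particular $\int h_t\,dq\to1=\Tr\rho_t$. We conclude with the elementary inequality
\[
\big\|\rho_t(q)-h_t(q)|\phi_q\rangle\langle\phi_q|\big\|_1\le2\sqrt{\tr\rho_t(q)}\,\sqrt{\tr\rho_t(q)-h_t(q)},
\]
the Cauchy--Schwarz inequality in $q$, and $\|\phi_q-d_q\|\le C|q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:escape}-\eqref{it:tight}]
Suppose that $(\mu_t)$ is tight, and apply Proposition~\ref{prop:lower} with $\beta=1/2$. Tightness gives $\mathcal E\to0$, hence $\sqrt\lambda\,\ell\to0$. By~\eqref{eq:mass2}, $\lambda m(I_R)\to0$ for every $R$. As $\lambda m$ is an average of the measures $\mu_t$, this contradicts tightness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:escape}-\eqref{it:partial}-\eqref{it:none}]
Let $\beta=\alpha$ if $\alpha>0$, and let $\beta\in(0,1/2]$ be arbitrary otherwise. Proposition~\ref{prop:lower} gives $\ell\le C\lambda^{-\beta}$. Taking $\lambda=1/t$ in~\eqref{eq:r}, we get $\int_0^tr_s(q)\,ds\le Ct^\beta$ for $t\ge1$ and $|q|\le q_0$. Since $h_0$ is bounded, Equation~\eqref{eq:scalar} gives $h_t(q)\le Ct^\beta$. From~\eqref{eq:mass1}, again with $\lambda=1/t$,
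\[
\int_0^t\mu_s(I_R)\,ds\le\e\,m(I_R)\le C\sqrt t\,\ell\le Ct^{\beta+1/2}.
\]

Now let $0<\alpha\le1/2$. Adding~\eqref{eq:mass2} and the bound of Lemma~\ref{lem:upper}, we find
\[
1\le C(\sqrt\lambda+\lambda^\alpha)\,\ell+o(1).
\]
Hence $c\lambda^{-\alpha}\le\hat r(q)\le C\lambda^{-\alpha}$ for small $\lambda$, uniformly for $|q|\le q_0$. For fixed $M$ and large $t$, using these bounds at $\lambda=M/t$ and $\lambda=M/(2t)$ gives
\[
c\,(t/M)^\alpha\le\int_0^tr_s(q)\,ds+C\e^{-M/2}(t/M)^\alpha .
\]
Choosing $M$ large, we obtain $\int_0^tr_s(q)\,ds\ge ct^\alpha$. For $|q|\le A/\sqrt t$ the product $\gamma(q)t$ is bounded, so~\eqref{eq:scalar} gives $h_t(q)\ge ct^\alpha$.

It remains to replace $h_t$ by $n_t$. By~\eqref{eq:Duhamel} and~\eqref{eq:flux} we have $\tr\rho_t(q)\le C(1+t)$. Thus for $|q|\le A/\sqrt t$
\[
\big|n_t(q)^{1/2}-h_t(q)^{1/2}\big|^2\le Cq^2\tr\rho_t(q)\le C ,
\]
and the bounds on $h_t$ carry over to $n_t$ for large $t$.
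\end{proof}

\end{document}
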